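\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{xspace}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Outbid}{{\sc Outbid}\xspace}

\title{Quadratic Query and Communication Lower Bounds\\ for the Assignment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an assignment market, $k$ items are sold to $n\ge k$ bidders, each of whom
wants at most one item and knows only her own values. An efficient allocation
is easy to verify: the auctioneer posts $k$ prices and asks every bidder once
what she would buy. Iterative auctions search for such prices by repeating this
question, known as a \emph{demand query}.

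It is natural to hope that the search needs far fewer questions than the $nk$
that reveal every value. To our knowledge, no superlinear lower bound on the
number of adaptive demand queries was known. The usual lower bounds for
auctions cannot supply one, since they also apply to verification.

We show that for deterministic auctions and unrestricted values this hope is
false. Finding an efficient allocation takes at least $nk-k(k+1)/2$ demand
queries, even when the values are integers of $O(n\log n)$ bits. The
deterministic demand query complexity of the assignment problem is therefore
$\Theta(nk)$. For real values, the same bound holds for the number of smooth
real-valued messages in \emph{any} deterministic protocol, even if discrete
communication is free and unlimited. In contrast, we give a randomized protocol
that never errs and sends $O(k\log n)$ real numbers in expectation.
\end{abstract}

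\section{Introduction}
\label{section:introduction}

The sale of several items to bidders who each want one of them is the simplest
market in which prices have to coordinate many private valuations. There are
$n$ bidders and $k$ items, so the market is described by $nk$ values. The
auctioneer knows none of them, and wants an allocation of maximum total value.

This is the \emph{assignment model} of Shapley and Shubik
\cite{ShapleyShubik1971}. Its efficient allocations are supported by
market-clearing prices, which give a short proof of efficiency: $k$ real
numbers, and one confirmation from each bidder. The auctions of Crawford and
Knoer \cite{CrawfordKnoer1981} and of Demange, Gale and Sotomayor
\cite{DemangeGaleSotomayor1986} look for this proof by announcing tentative
prices and collecting demands. One of their attractions is that bidders might
have to disclose only a small part of what they know.

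We determine how much a deterministic auction can save in this way. In the
worst case it saves at most a factor of about two, and if bidders greatly
outnumber items it saves almost nothing. The prices may be personalized, may go
up or down, and may be chosen adaptively with unlimited computation. Each
bidder may report all of her favorite items together with their exact values.
Still, $nk-k(k+1)/2$ queries are necessary. For $n=k$ this is a tight quadratic
lower bound for the weighted version of the problem that Nisan
\cite{Nisan2021} posed for bipartite matching.

The obstacle is not the form of the questions. Suppose that bidders may send
arbitrary discrete messages for free, including approximations of all their
values to any precision, and are charged only for exact real numbers, which may
be any smooth functions of their values. We prove the same lower bound in this
model. Here randomization makes a large difference. With $n=k$, the number of
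reals needed is at most $n$ for verifying an efficient allocation,
$O(n\log n)$ for finding one with coin flips, and $\Theta(n^2)$ for finding one
without them.

Both lower bounds come from an adversary that keeps many bidders in contention
for the highest value of each item. Whenever a new value has to be disclosed,
the adversary arranges that it falls just short. The main point is to ensure
that one answer removes only one bidder-item pair from contention, although it
may constrain all the values of the bidder. The argument needs large values and
a deterministic auctioneer. It does not settle Nisan's original problem, in
which all values are zero or one.

\section{Related Work}
\label{section:related}

\paragraph{Demand Queries.}
The primal-dual method of Kuhn \cite{Kuhn1955}, the auctions of
\cite{CrawfordKnoer1981,DemangeGaleSotomayor1986} and the auction algorithm of
Bertsekas \cite{Bertsekas1988} all solve the assignment problem by adjusting
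prices. Blumrosen and Nisan \cite{BlumrosenNisan2009} study demand queries as a
model of computation for combinatorial auctions. Paes Leme and Wong
\cite{PaesLemeWong2020} compute Walrasian prices from aggregate demand, with a
number of queries that depends on the size of the values.

Nisan \cite{Nisan2021} proposed the number of demand queries as a complexity
measure for unweighted bipartite matching. He observed that $O(n^{3/2})$ queries
suffice, and asked for a better algorithm or a lower bound. His own lower bound
concerns deterministic algorithms with few rounds. The cost of limited
interaction was studied earlier by Dobzinski, Nisan and Oren
\cite{DobzinskiNisanOren2014}. Our bounds place no limit on the number of
rounds. Blikstad et al.~\cite{Blikstad2022} solve bipartite matching with a
nearly linear number of bits of communication, so a bound on bits cannot give a
polynomial improvement on the linear lower bound in the unweighted case.

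\paragraph{Communication with Real Numbers.}
Measuring a mechanism by the number of real variables it transmits goes back to
Mount and Reiter \cite{MountReiter1974} and Hurwicz \cite{Hurwicz1977}. Nisan
and Segal \cite{NisanSegal2006} and Segal \cite{Segal2007} show that verifying
efficiency amounts to exhibiting supporting prices, and derive lower bounds for
many allocation problems. Such bounds hold for nondeterministic protocols. In
the assignment model they therefore cannot exceed the length of one price
vector.

Smooth real-valued messages were used in distributed computing by Abelson
\cite{Abelson1980}, and like him we exploit the fact that one such message
removes only one dimension. For a single item, our adversary reduces to the
folklore argument that discloses values in increasing order, and our randomized
protocol to the familiar fact that a random order has logarithmically many
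records. The use of random sampling in that protocol is in the spirit of
Clarkson \cite{Clarkson1995} and of Karger, Klein and Tarjan
\cite{KargerKleinTarjan1995}.

Section~\ref{section:model} defines the model and states our results.
Section~\ref{section:adversary} presents the adversary for demand queries, and
Section~\ref{section:analysis} analyzes it. Section~\ref{section:protocols}
treats general protocols. The remaining proofs are in
Appendices~\ref{section:invariants}, \ref{section:protocol-proofs}
and~\ref{section:random-proofs}.

\section{Assignment Model with Private Values}
\label{section:model}

Let $I=\{1,\dots,n\}$ be the set of bidders and $J=\{1,\dots,k\}$ the set of
items, regarded as disjoint. Throughout, $n\ge 2$ and $1\le k\le n$. Bidder $i$
has a value $v_{i,j}\ge 0$ for item $j$. We call $v_i=(v_{i,1},\dots,v_{i,k})$
her \emph{valuation}, and the matrix $v$ an \emph{instance}.

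\begin{definition}[Efficient allocation]
An \emph{allocation} is a matching $\mu\subseteq I\times J$. Its
\emph{welfare} is $\sum_{(i,j)\in\mu}v_{i,j}$. It is \emph{efficient} if no
allocation has larger welfare.
\end{definition}

By linear programming duality \cite{ShapleyShubik1971}, every instance has
non-negative utilities $u^*_i$ and prices $p^*_j$ with
$u^*_i+p^*_j\ge v_{i,j}$ for all $i,j$, such that every efficient allocation
$\mu$ satisfies
\begin{equation}
\label{equation:slackness}
u^*_i+p^*_j=v_{i,j}\ \text{ for } (i,j)\in\mu,\qquad
u^*_i=0\ \text{ for unmatched } i,\qquad
p^*_j=0\ \text{ for unmatched } j.
\end{equation}

\paragraph{Queries.}
We add a null item $0$, of value and price zero, which stands for buying
nothing.

\begin{definition}[Demand query]
A \emph{demand query} names a bidder $i$ and prices
$p\in(\R\cup\{+\infty\})^k$. The answer consists of the number
$\max_{j\in J\cup\{0\}}(v_{i,j}-p_j)$ and the set of all $j\in J\cup\{0\}$ that
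attain it.
\end{definition}

This answer is more informative than a single favorite item, which only
strengthens a lower bound. One query can read off any chosen value: give that
item the price $-1$ and all others the price $+\infty$. Hence $nk$ queries
always suffice.

\paragraph{Protocols.}
For general communication we take valuations from the open cube $(0,1)^k$. All
messages are public, and the sequence of messages sent so far is the
\emph{transcript}. A valuation of bidder $i$ is \emph{consistent} with a
transcript if it produces every message that $i$ sent in it.

\begin{definition}[Protocol]
\label{definition:protocol}
A \emph{deterministic protocol}, given the transcript, either stops and outputs
an allocation, or names a bidder $i$ and a function $f$, and $i$ announces
$f(v_i)$. A message is of one of two kinds.
\begin{itemize}
\itemsep-2pt
\item In a \emph{discrete message}, $f$ is a Borel function with integer values.
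\item In a \emph{real message}, $f$ is real-valued and continuously
differentiable on an open set that contains all valuations of $i$ consistent
with the transcript.
\end{itemize}
The protocol must stop on every instance.
\end{definition}

The choices of the protocol may depend on the transcript in any way, and the
number of discrete messages need not be bounded. Some regularity of real
messages is necessary, since otherwise one number could encode a whole
valuation. A demand query can be simulated by one discrete message, giving the
set of favorite items, and at most one real message.

\subsection{Our Results}

Our lower bounds are stated in terms of
$$
N(n,k)=nk-\frac{k(k+1)}{2}\;.
$$
Note that $N(n,k)\ge k(n-1)/2$, and that $N(n,k)=(1-o(1))\,nk$ when $k=o(n)$.

\begin{theorem}[Demand queries]
\label{theorem:queries}
A deterministic algorithm that finds an efficient allocation for all instances
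with values in $\{0,1,\dots,(2nk)^n\}$ asks at least $N(n,k)$ demand queries on
one of them.
\end{theorem}

A Walrasian equilibrium and the outcome of the VCG mechanism both include an
efficient allocation, so the bound applies to computing them as well. An auction
that queries each bidder once per round needs at least $(k-1)/2$ rounds. With
smaller values we obtain the following trade-off.

\begin{corollary}
\label{corollary:bounded}
Let $k=n$ and $2\le b\le n$. If the values are integers between $0$ and
$(2b^2)^b$, a deterministic algorithm needs at least $n(b-1)/4$ demand queries.
Thus for integer values up to $W\ge 64$ it needs
$\Omega\big(n\cdot\min\{n,\ \log W/\log\log W\}\big)$ queries.
\end{corollary}

Our second main result removes the restriction to demand queries.

\begin{theorem}[Deterministic protocols]
\label{theorem:protocols}
A deterministic protocol that always outputs an efficient allocation sends at
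least $N(n,k)$ real messages on some instance.
\end{theorem}

The last result shows that Theorem~\ref{theorem:protocols} does not extend to
protocols that use public random numbers.

\begin{theorem}[Randomized protocols]
\label{theorem:random}
There is a randomized protocol that, on every instance, stops with probability
one, outputs an efficient allocation, and sends at most $2k(2+\ln n)$ real
messages in expectation.
\end{theorem}

\section{An Adversary to Answer Demand Queries}
\label{section:adversary}

In this section we construct an adversary, \Outbid, that answers any sequence of
fewer than $N(n,k)$ demand queries without determining the efficient allocation.

The adversary keeps a set $G\subseteq I\times J$ of pairs, initially all of
them. Pairs removed from $G$ are called \emph{rejected}. A \emph{full matching}
of $G$ is a matching in $G$ that covers every item.

\begin{definition}[Types of pairs]
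Suppose that $G$ has a full matching. A pair in $I\times J$ is \emph{forced} if
it lies in every full matching of $G$, \emph{closed} if it lies in none, and
\emph{open} otherwise.
\end{definition}

Only open pairs will be rejected. Such a rejection leaves at least one full
matching, and creates no new one. Forced pairs therefore stay forced, and closed
pairs stay closed. If $(i,j)$ is forced, all other pairs containing item $j$ are
closed.

Put $K=2nk$. For each item $j$, \Outbid keeps a \emph{ceiling} $c_j$, initially
$K^n$, and a \emph{step} $\eta_j$, initially $K^{n-1}$. For each rejected pair
it keeps a \emph{recorded value} $r_{i,j}$. These define the \emph{provisional
values}
$$
w_{i,j}=
\begin{cases}
r_{i,j} & \text{if $(i,j)$ is rejected,}\\
0 & \text{if $(i,j)$ is closed but not rejected,}\\
c_j & \text{if $(i,j)$ is forced,}\\
c_j-\eta_j & \text{if $(i,j)$ is open,}
\end{cases}
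$$
together with $w_{i,0}=0$.

A query $(i,p)$ is processed in four steps. Types of pairs and provisional
values refer to the moment at which the query arrives.

\begin{enumerate}
\item Let $x=\max_{j\in J\cup\{0\}}(w_{i,j}-p_j)$. If the maximum is attained
by an item whose pair with $i$ is open, choose one such item and call it $j^*$.
Otherwise $j^*$ is undefined.

\item Answer with the number $x$ and the following favorite items: the item
$j^*$ if it is defined, and every maximizer that is null or whose pair with $i$
is not open.

\item For every item $j$ other than $j^*$ such that $(i,j)$ is open, decrease
$c_j$ by $2\eta_j$.

\item If $j^*$ is defined, reject $(i,j^*)$, record
$r_{i,j^*}=w_{i,j^*}$, and divide $\eta_{j^*}$ by $K$.
\end{enumerate}

Step 3 explains why the bidder did not name her other open items, and it does so
without rejecting any of them. The division in Step 4 slows the ceiling of
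$j^*$ so much that it will never come down to the value just disclosed.

For each full matching $\mu$ of the current set $G$, define an instance $v^\mu$
by
$$
v^\mu_{i,j}=
\begin{cases}
c_j & \text{if $(i,j)\in\mu$,}\\
r_{i,j} & \text{if $(i,j)$ is rejected,}\\
0 & \text{otherwise.}
\end{cases}
$$
The adversary maintains two invariants.

\begin{itemize}
\item[(A1)] All ceilings and recorded values are integers. For every item $j$ we
have $0<c_j\le K^n$, and for every rejected pair $(i,j)$ we have
$0<r_{i,j}<c_j$.
\item[(A2)] For every full matching $\mu$ of $G$, all answers given so far are
the true answers in the instance $v^\mu$.
\end{itemize}

\begin{lemma}
\label{lemma:invariants}
Invariants (A1) and (A2) hold after any sequence of fewer than $nk$ queries.
\end{lemma}

The proof is in Appendix~\ref{section:invariants}.

\section{Analysis}
\label{section:analysis}

We need two simple facts, both of which will be used again in
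Section~\ref{section:protocols}. The first says that many rejections are needed
to single out one full matching.

\begin{lemma}
\label{lemma:two}
If $G$ has a full matching and fewer than $N(n,k)$ pairs are rejected, then $G$
has at least two full matchings.
\end{lemma}

\begin{proof}
Suppose that $\mu$ is the only full matching, and write $\mu(j)$ for the bidder
matched to item $j$. No pair $(i,j)\in G$ has an unmatched bidder $i$, since it
could replace $(\mu(j),j)$. For distinct items $j$ and $j'$, the pairs
$(\mu(j),j')$ and $(\mu(j'),j)$ are not both in $G$, since the two bidders could
then trade items. Hence $|G|\le k+\binom{k}{2}=k(k+1)/2$, so at least $N(n,k)$
pairs are rejected.
\end{proof}

\begin{lemma}
\label{lemma:unique}
Let $\mu$ be an allocation that covers every item. Suppose that for each
$(i,j)\in\mu$, the value $v_{i,j}$ is positive and larger than $v_{i',j}$ for
all $i'\ne i$. Then $\mu$ is the only efficient allocation.
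\end{lemma}

\begin{proof}
In any allocation, item $j$ contributes at most $\max_i v_{i,j}$ to the welfare.
Equality holds exactly when $j$ goes to the same bidder as in $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:queries}]
Run the algorithm against \Outbid until it stops or asks its $N(n,k)$-th query.
By Lemma~\ref{lemma:invariants}, each instance $v^\mu$ has values in
$\{0,\dots,K^n\}$ and produces the answers given so far. In the second case, the
algorithm therefore asks at least $N(n,k)$ queries on any of these instances.

Suppose instead that it stops. Each query rejected at most one pair, so
Lemma~\ref{lemma:two} gives two full matchings $\mu\ne\mu'$. By (A1) and
Lemma~\ref{lemma:unique}, the only efficient allocation of $v^\mu$ is $\mu$, and
that of $v^{\mu'}$ is $\mu'$. The algorithm has the same output on both
instances, so it errs on one of them.
\end{proof}

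\subsection{Bounded Values}

\begin{proof}[Proof of Corollary~\ref{corollary:bounded}]
Form $\lfloor n/b\rfloor$ disjoint blocks, each with $b$ bidders and $b$ items.
All pairs that do not lie within a block have value zero. Run a separate copy of
\Outbid in each block, with both parameters equal to $b$. When a copy answers a
query, it treats the pairs with items outside its block as closed pairs of value
zero. This does not affect the proof of Lemma~\ref{lemma:invariants}. When a
block receives its $N(b,b)$-th query, we fix its values to one of its current
instances $v^\mu$ and answer truthfully from then on.

Suppose that the algorithm stops while some block has received fewer than
$N(b,b)$ queries. Fix an instance $v^\mu$ in each of the other blocks that is not
yet fixed. In the remaining block, Lemma~\ref{lemma:two} gives two choices of
full matching, and both agree with all answers. As in
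Lemma~\ref{lemma:unique}, an efficient allocation must give every item of every
block to its unique highest bidder. No output is efficient for both choices.

A correct algorithm thus asks at least
$\lfloor n/b\rfloor\cdot b(b-1)/2\ge n(b-1)/4$ queries. For the last statement,
take the largest $b\le n$ with $(2b^2)^b\le W$.
\end{proof}

\section{General Protocols}
\label{section:protocols}

We now turn to Theorem~\ref{theorem:protocols}. The adversary again maintains
the set $G$ and rejects at most one pair for each message that is charged. The
ceiling of an item is replaced by an interval, in which all its open values can
vary independently.

A discrete message may cut such a region into very irregular pieces, so we use
Baire category to select a large one. A \emph{box} is a product of finitely many
nonempty open intervals; a box with no factors is a point. A subset of a box is
\emph{meager} if it is a countable union of nowhere dense sets, and
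\emph{comeager} if its complement is meager. Being comeager is preserved by
countable intersections, by restriction to an open subset, and by
homeomorphisms. We use three standard results \cite[Section~8]{Kechris1995}.

\begin{itemize}
\itemsep-2pt
\item[(F1)] (Baire.) A comeager subset of a box is dense and is not meager.
\item[(F2)] A Borel subset of a box that is not meager is comeager in some
smaller box.
\item[(F3)] (Kuratowski--Ulam.) Let $Y$ and $Z$ be boxes. A Borel set
$S\subseteq Y\times Z$ is comeager if and only if its section
$\{y : (y,z)\in S\}$ is comeager in $Y$ for a comeager set of $z\in Z$. In
particular, a Borel set $X\subseteq Y$ is comeager if and only if $X\times Z$
is.
\end{itemize}

The valuations of a bidder that are consistent with a given transcript form a
Borel set, so these results apply to all sets considered below.

\begin{definition}[Position]
A \emph{position} consists of a transcript $\tau$, a nonempty open interval
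$T_j\subseteq(0,1)$ for each item $j$, and a label \emph{free}, \emph{low} or
\emph{high} for each pair. Let $B_i$ be the product of the intervals $T_j$ over
the free pairs $(i,j)$. The position also includes, for each bidder $i$, a
continuously differentiable map $\varphi_i:B_i\to(0,1)^k$ with the following
properties.
\begin{itemize}
\itemsep-2pt
\item[(B1)] For all $x\in B_i$, coordinate $j$ of $\varphi_i(x)$ equals $x_j$ if
$(i,j)$ is free, is below every point of $T_j$ if $(i,j)$ is low, and is above
every point of $T_j$ if $(i,j)$ is high.
\item[(B2)] The set of $x$ for which $\varphi_i(x)$ is consistent with $\tau$ is
comeager in $B_i$.
\end{itemize}
\end{definition}

Replacing the intervals by nonempty open subintervals, and restricting the maps,
gives another position. The next lemma says that discrete messages can be
answered by such shrinking alone.

\begin{lemma}[Discrete messages]
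\label{lemma:discrete}
From any position, we can shrink the intervals and extend the transcript by
finitely many discrete messages, so as to reach a position with the same labels
at which the protocol stops or asks for a real message.
\end{lemma}

A smooth function can be made constant at the expense of one free pair.

\begin{lemma}[Elimination]
\label{lemma:elimination}
Consider a position, a free pair $(i,j)$, and a continuously differentiable
function $g:B_i\to\R$ such that $\partial g/\partial x_j$ is not identically
zero. Choose either of the labels low and high. Then there are a number $\alpha$
and a new position with the same transcript, in which $(i,j)$ has the chosen
label, all other labels are unchanged, and the image of the new map of bidder
$i$ is contained in $\{\varphi_i(x): x\in B_i,\ g(x)=\alpha\}$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{section:protocol-proofs}.

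\begin{proof}[Proof of Theorem~\ref{theorem:protocols}]
We maintain a set $G$ with a full matching, and a position in which the open
pairs are free, the closed pairs are low, and the forced pairs are high.
Initially $G=I\times J$, and all pairs are open because $n\ge2$. The transcript
is empty, every $T_j$ is $(0,1)$, and every $\varphi_i$ is the identity.

Apply Lemma~\ref{lemma:discrete}, and suppose that the protocol then asks bidder
$i$ for a real message $f$. Let $D$ be the open set from
Definition~\ref{definition:protocol} on which $f$ is continuously
differentiable. The set $\varphi_i^{-1}(D)$ is open, and it is nonempty by (B2)
and (F1). Shrink the intervals so that it contains $B_i$, and let
$g=f\circ\varphi_i$.

\emph{Case 1:} All partial derivatives of $g$ vanish identically. Then $g$ is
constant on $B_i$. Append this constant to the transcript, which preserves (B2).

\emph{Case 2:} For some free pair $(i,j)$, the derivative
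$\partial g/\partial x_j$ is not identically zero. Apply
Lemma~\ref{lemma:elimination} with the label low. The function $f$ equals
$\alpha$ on the image of the new map, so appending $\alpha$ to the transcript
preserves (B2). Reject $(i,j)$; since it was open, $G$ still has a full
matching. Some other free pairs $(i',j')$ may now be closed or forced. For each
of them in turn, apply Lemma~\ref{lemma:elimination} to the coordinate function
$x\mapsto x_{j'}$ on $B_{i'}$, with the label low or high respectively. These
last applications change neither $G$ nor the transcript, and afterwards the
labels again agree with the types.

Repeat this until the protocol stops or asks for its $N(n,k)$-th real message.
If each bidder has a valuation consistent with the transcript, then the protocol
produces that transcript. Such valuations exist by (B2) and (F1), so in the
second case we are done.

If the protocol stops, fewer than $N(n,k)$ pairs have been rejected. By
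Lemma~\ref{lemma:two}, some full matching $\mu$ of $G$ differs from the output.
Let $t_j$ be the midpoint of $T_j$. By (B2) and (F1), for each bidder $i$ we can
choose $x\in B_i$ such that $v_i=\varphi_i(x)$ is consistent with the transcript
and, for every free pair $(i,j)$,
$$
x_j>t_j\ \text{ if } (i,j)\in\mu,\qquad x_j<t_j\ \text{ if } (i,j)\notin\mu\;.
$$
All high pairs belong to $\mu$, and no low pair does. By (B1), we thus have
$v_{i,j}>t_j$ for all pairs in $\mu$ and $v_{i,j}<t_j$ for all other pairs.
Lemma~\ref{lemma:unique} shows that $\mu$ is the only efficient allocation of
$v$. The protocol errs on $v$, a contradiction.
\end{proof}

\subsection{Randomized Protocols}
\label{section:random}

The adversary succeeds because it knows which value will be requested next. The
protocol for Theorem~\ref{theorem:random} makes these requests at random. It
uses free approximations to discard inefficient allocations, and exact values
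only to test whether all remaining allocations are tied.

Consider a graph on $I\cup J\cup\{0\}$. It has a \emph{pair edge} of value
$v_{i,j}$ between each bidder $i$ and item $j$, and an \emph{idle edge} of value
zero from each bidder and each item to the vertex $0$. Represent an allocation
by its pair edges together with the idle edges of the bidders and items it
leaves unmatched. Every vertex other than $0$ is then covered exactly once.

Give the pair edges independent uniform random priorities in $(0,1)$, and the
idle edges priority zero. For an edge set $E$, let $F(E)$ be its minimum
spanning forest with respect to the priorities. It contains all idle edges of
$E$, since they form a star. Let $S_0$ be the set of all allocations. Stage
$t=1,2,\dots$ proceeds as follows.

\begin{enumerate}
\item The bidders announce all the integers $\lfloor 2^t v_{i,j}\rfloor$. Let
$M_t$ be the maximum welfare for these rounded values. Let $S_t$ consist of the
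allocations in $S_{t-1}$ whose rounded welfare exceeds $M_t-k$, and let $E_t$ be
the union of their edges.

\item The bidders announce the exact values of those pair edges of $F(E_t)$
whose values have not been announced before.

\item Assign numbers $y_a$ to the vertices so that $y_0=0$ and $y_a+y_b$ equals
the value of $ab$ for every edge $ab$ of $F(E_t)$. To fix the choice, put $y=0$
at one vertex of every tree that does not contain $0$.

\item Each bidder announces whether the same equation holds for all her pair
edges in $E_t$. If all bidders say yes, stop and output any allocation in $S_t$.
\end{enumerate}

Only Step 2 uses real messages. We analyze the protocol in
Appendix~\ref{section:random-proofs}.

\section{Conclusions}
\label{section:conclusions}

Prices give a short certificate for an efficient assignment, but a deterministic
procedure that searches for one may have to elicit a constant fraction of all
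the values. We close with three questions.

\medskip
For polynomially bounded values, Corollary~\ref{corollary:bounded} gives only
$\Omega(n\log n/\log\log n)$ demand queries. What is the exact dependence of the
query complexity on the size of the values?

\medskip
Our randomized protocol uses an unbounded number of discrete messages, so it
does not yield an algorithm with few demand queries. How many demand queries
does a randomized algorithm need when the values are arbitrary real numbers?

\medskip
When $k=o(n)$ our deterministic bounds are asymptotically exact. When $k=n$ they
are about half of the trivial upper bound, and we do not know the right
constant.

\begin{thebibliography}{99}
\itemsep0pt

\bibitem{Abelson1980}
H.~Abelson. Lower bounds on information transfer in distributed computations.
\emph{Journal of the ACM}, 27(2), 1980.

\bibitem{Bertsekas1988}
D.~P. Bertsekas. The auction algorithm: A distributed relaxation method for the
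assignment problem. \emph{Annals of Operations Research}, 14, 1988.

\bibitem{Blikstad2022}
J.~Blikstad, J.~van~den Brand, Y.~Efron, S.~Mukhopadhyay, and D.~Nanongkai.
Nearly optimal communication and query complexity of bipartite matching. In
\emph{Proceedings of FOCS}, 2022.

\bibitem{BlumrosenNisan2009}
L.~Blumrosen and N.~Nisan. On the computational power of demand queries.
\emph{SIAM Journal on Computing}, 39(4), 2009.

\bibitem{Clarkson1995}
K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the
dimension is small. \emph{Journal of the ACM}, 42(2), 1995.

\bibitem{CrawfordKnoer1981}
V.~P. Crawford and E.~M. Knoer. Job matching with heterogeneous firms and
workers. \emph{Econometrica}, 49(2), 1981.

\bibitem{DemangeGaleSotomayor1986}
G.~Demange, D.~Gale, and M.~Sotomayor. Multi-item auctions. \emph{Journal of
Political Economy}, 94(4), 1986.

\bibitem{DobzinskiNisanOren2014}
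S.~Dobzinski, N.~Nisan, and S.~Oren. Economic efficiency requires interaction.
In \emph{Proceedings of STOC}, 2014.

\bibitem{Hurwicz1977}
L.~Hurwicz. On the dimensional requirements of informationally decentralized
Pareto-satisfactory processes. In \emph{Studies in Resource Allocation
Processes}. Cambridge University Press, 1977.

\bibitem{KargerKleinTarjan1995}
D.~R. Karger, P.~N. Klein, and R.~E. Tarjan. A randomized linear-time algorithm
to find minimum spanning trees. \emph{Journal of the ACM}, 42(2), 1995.

\bibitem{Kechris1995}
A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Kuhn1955}
H.~W. Kuhn. The Hungarian method for the assignment problem. \emph{Naval
Research Logistics Quarterly}, 2, 1955.

\bibitem{MountReiter1974}
K.~Mount and S.~Reiter. The informational size of message spaces. \emph{Journal
of Economic Theory}, 8(2), 1974.

\bibitem{Nisan2021}
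N.~Nisan. The demand query model for bipartite matching. In \emph{Proceedings of
SODA}, 2021.

\bibitem{NisanSegal2006}
N.~Nisan and I.~Segal. The communication requirements of efficient allocations
and supporting prices. \emph{Journal of Economic Theory}, 129(1), 2006.

\bibitem{PaesLemeWong2020}
R.~Paes~Leme and S.~C.-W. Wong. Computing Walrasian equilibria: fast algorithms
and structural properties. \emph{Mathematical Programming}, 179, 2020.

\bibitem{Segal2007}
I.~Segal. The communication requirements of social choice rules and supporting
budget sets. \emph{Journal of Economic Theory}, 136(1), 2007.

\bibitem{ShapleyShubik1971}
L.~S. Shapley and M.~Shubik. The assignment game I: The core.
\emph{International Journal of Game Theory}, 1, 1971.

\end{thebibliography}

\newpage
\appendix

\section{Analysis of \Outbid}
\label{section:invariants}

\begin{proof}[Proof of Lemma~\ref{lemma:invariants}]
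We start with (A1). Since $G$ always has a full matching, at most $n-1$ pairs
containing a given item are rejected. Each step $\eta_j$ is thus divided by $K$
at most $n-1$ times, and remains a positive integer. All ceilings and recorded
values are therefore integers.

Ceilings never increase, and one query lowers a ceiling by at most $2K^{n-1}$.
During the first $nk-1$ queries we have
$$
c_j\ \ge\ K^n-2(nk-1)K^{n-1}\ =\ 2K^{n-1}\;.
$$
As $\eta_j\le K^{n-1}$, ceilings and recorded values are positive.

Now let $(i,j)$ be rejected at a time when the step of item $j$ is $\eta$. That
query does not change $c_j$, so immediately afterwards $c_j-r_{i,j}=\eta$. From
then on the step of $j$ is at most $\eta/K$. All later queries together lower
$c_j$ by at most $2(nk-1)\eta/K<\eta$. Hence $r_{i,j}<c_j$ remains true, which
proves (A1).

To prove (A2), fix a full matching $\mu$ of the final set $G$ and an earlier
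query $(i,p)$. Let $w$ denote the provisional values at the time of that query.
We compare $v^\mu_{i,j}$ with $w_{i,j}$ according to the type that $(i,j)$ had
then.

\emph{Case 1:} The pair was already rejected, or $j=j^*$. Recorded values never
change, so $v^\mu_{i,j}=r_{i,j}=w_{i,j}$.

\emph{Case 2:} The pair was closed but not rejected. It stays closed, so it is
never rejected and is not in $\mu$. Thus $v^\mu_{i,j}=0=w_{i,j}$.

\emph{Case 3:} The pair was forced. It stays forced, so it is in $\mu$. Item $j$
never has an open pair again, so its ceiling never changes. Thus
$v^\mu_{i,j}=w_{i,j}$.

\emph{Case 4:} The pair was open and $j\ne j^*$. Step 3 moved $c_j$ strictly
below $w_{i,j}$. By (A1), $v^\mu_{i,j}$ is at most the final ceiling of $j$.
Thus $v^\mu_{i,j}<w_{i,j}$.

Passing from $w$ to $v^\mu$ therefore leaves the utility of the null item and of
every item in Cases 1--3 unchanged, while every item in Case 4 gets utility less
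than $x$. The set reported in Step 2 is nonempty and consists exactly of the
unchanged items of utility $x$. So the answer is correct for $v^\mu$.
\end{proof}

\section{Proofs for Deterministic Protocols}
\label{section:protocol-proofs}

\begin{proof}[Proof of Lemma~\ref{lemma:discrete}]
Let $T=\prod_{j\in J}T_j$. For $q\in T$, let $q^i\in B_i$ be the restriction of
$q$ to the free coordinates of bidder $i$, and let $v(q)$ be the instance with
valuations $\varphi_i(q^i)$. Let $Q$ be the set of $q$ for which all these
valuations are consistent with $\tau$. By (B2) and (F3), $Q$ is an intersection
of $n$ comeager subsets of $T$, and so it is comeager.

For $q\in Q$, the run of the protocol on $v(q)$ begins with $\tau$. Since the
run is finite, it continues with a finite, possibly empty, sequence $\sigma(q)$
of discrete messages, after which the protocol stops or asks for a real message.
There are only countably many such sequences. By (F1), there is one, $\sigma$,
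for which $Q_\sigma=\{q\in Q:\sigma(q)=\sigma\}$ is not meager.

Let $X_i$ be the set of $x\in B_i$ for which $\varphi_i(x)$ is consistent with
the extended transcript $\tau\sigma$. It is a Borel set. The next action of the
protocol depends only on the transcript, so
$$
Q_\sigma=\{q\in T : q^i\in X_i \text{ for all } i\in I\}\;,
$$
and $Q_\sigma$ is Borel as well. By (F2), we can shrink the intervals so that
$Q_\sigma$ is comeager in the new box $T$. For each $i$, the larger set
$\{q\in T: q^i\in X_i\}$ is then comeager in $T$. By (F3), $X_i$ is comeager in
the new box $B_i$. This is (B2) for the transcript $\tau\sigma$, and shrinking
has preserved (B1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:elimination}]
Write a point of $B_i$ as $x=(y,x_j)$, and choose $x^0=(y^0,x^0_j)$ at which
$\partial g/\partial x_j\ne0$. Let $Z\subset T_j$ be a compact interval with
$x^0_j$ in its interior. The map
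$$
\Phi(y,x_j)=\big(y,\ g(y,x_j)\big)
$$
has a nonsingular derivative at $x^0$. By the inverse function theorem, there is
an open neighborhood $U\subseteq B_i$ of $x^0$ that $\Phi$ maps bijectively onto
a product $Y\times\Lambda$, with a continuously differentiable inverse $\Psi$.
Here $Y$ is a box containing $y^0$ and $\Lambda$ is an open interval. We take
$U$ small enough that $x_j\in Z$ for all $x\in U$.

Let $X$ be the set of $x\in U$ for which $\varphi_i(x)$ is consistent with
$\tau$. It is Borel, and by (B2) it is comeager in $U$. Hence $\Phi(X)$ is Borel
and comeager in $Y\times\Lambda$. By (F3) and (F1), there is $\alpha\in\Lambda$
such that $\{y\in Y:\Psi(y,\alpha)\in X\}$ is comeager in $Y$. Define the new map
of bidder $i$ by
$$
\varphi'_i(y)=\varphi_i\big(\Psi(y,\alpha)\big)\qquad\text{for } y\in Y\;.
$$
For the other free pairs $(i,l)$ of bidder $i$, replace $T_l$ by the
corresponding factor of $Y$. Replace $T_j$ by a nonempty open subinterval that
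lies above $Z$ if the chosen label is low, and below $Z$ if it is high. Restrict
the maps of the other bidders to their new boxes.

Coordinate $j$ of $\varphi'_i(y)$ lies in $Z$, so (B1) holds for $(i,j)$ with
its new label. It holds for all other pairs because $\Psi$ preserves $y$ and the
intervals have only shrunk. Property (B2) holds for bidder $i$ by the choice of
$\alpha$, and for the other bidders by restriction. Finally,
$g(\Psi(y,\alpha))=\alpha$ for every $y\in Y$, as required.
\end{proof}

\section{Analysis of the Randomized Protocol}
\label{section:random-proofs}

The sets $S_t$ and $E_t$ depend only on the instance, and we regard them as
defined for all $t\ge0$ even if the protocol stops earlier. With probability one
the priorities of the pair edges are distinct, and we assume that they are.

\begin{proof}[Proof of Theorem~\ref{theorem:random}]
Let $\mathrm{OPT}$ be the maximum welfare. An allocation has at most $k$ pair
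edges, so rounding loses less than $k$. In particular,
$2^t\,\mathrm{OPT}-k<M_t\le 2^t\,\mathrm{OPT}$. An efficient allocation has
rounded welfare greater than $2^t\,\mathrm{OPT}-k\ge M_t-k$, so it belongs to
every $S_t$. For $t\ge1$, an allocation in $S_t$ has welfare greater than
$\mathrm{OPT}-2k/2^t$. For all large $t$, the set $S_t$ therefore consists of
exactly the efficient allocations. Let $E^*$ be the union of their edges.

\medskip
\emph{Correctness.} If the protocol stops in stage $t$, every edge $ab$ of $E_t$
has value $y_a+y_b$. Since $y_0=0$, every allocation in $S_t$ has welfare
$\sum_{a\in I\cup J}y_a$. One of these allocations is efficient, so all are.

\medskip
\emph{Termination.} Consider a stage with $E_t=E^*$. Let $y^*$ be given by
$u^*$ on the bidders, by $p^*$ on the items, and by $y^*_0=0$. By
(\ref{equation:slackness}), every edge $ab$ of $E^*$ has value $y^*_a+y^*_b$. The
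difference $z=y-y^*$ thus satisfies $z_0=0$, and $z_a+z_b=0$ on the edges of
$F(E^*)$. So $z$ vanishes on the tree containing $0$. Every other tree has only
pair edges, and on it $z$ takes one value at the bidders and the opposite value
at the items. Each edge $ab$ of $E^*$ has both ends in the same tree, and hence
$z_a+z_b=0$. All bidders say yes, and the protocol stops.

\medskip
\emph{Number of real messages.} Pass from the set $E_0$ of all edges to $E^*$ by
deleting one edge at a time, in an order that visits $E_1,E_2,\dots$ and does
not depend on the priorities. An efficient allocation leaves at least $n-k$
bidders unmatched. In every set of this sequence, the idle edges alone therefore
leave at most $2k+1$ connected components.

A pair edge belongs to $F(E)$ exactly when its ends are not connected by edges
of $E$ of smaller priority. Once it is in the forest, it stays there until it is
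deleted. So every edge whose value is announced either belongs to $F(E^*)$,
which has at most $2k$ pair edges, or is in the forest at the moment of its
deletion.

For $\theta\in(0,1)$, let $E(\theta)$ be the set of edges of $E$ with priority
less than $\theta$. Suppose that a pair edge $e$ is deleted from the current set
$E$. Let $P_e(\theta)$ be the probability that its ends are not connected in
$E(\theta)\setminus\{e\}$. Conditioning on the priority of $e$ gives
\begin{equation}
\label{equation:forest}
\Pr[\,e\in F(E)\,]=\int_0^1P_e(\theta)\,d\theta\;.
\end{equation}
Now fix $\theta$, and follow the expected number of components of $E(\theta)$
along the sequence. It starts at $1$, never decreases, and never exceeds $2k+1$.
Deleting the pair edge $e$ increases it by exactly $\theta P_e(\theta)$. Since
there are $nk$ pair edges, summing over the deleted ones yields
\begin{equation}
\label{equation:sum}
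\sum_e P_e(\theta)\ \le\ \min\{nk,\ 2k/\theta\}\;.
\end{equation}
By (\ref{equation:forest}) and (\ref{equation:sum}), the expected number of real
messages is at most
$$
2k+\int_0^1\min\{nk,\ 2k/\theta\}\,d\theta
\ =\ 2k+2k\big(1+\ln(n/2)\big)\ \le\ 2k(2+\ln n)\;,
$$
which completes the proof.
\end{proof}

\end{document}
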